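\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\p}{\varphi}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\title{Slip lines and uniqueness in plane Von Mises plasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study uniqueness of the displacement in vector-valued, two-dimensional perfect plasticity with Dirichlet data, both for the Hencky problem and for Prandtl--Reuss evolutions. We prove that two solutions which agree on the elastic set agree everywhere if the stress is in $H^1$ up to the boundary. The plastic set may have any shape. The exponent is sharp: we construct a fully plastic body with Lipschitz boundary data and a continuum of solutions, whose stress is continuous and lies in $W^{1,m}$ for all $m<2$. We also show that an $H^1_{\rm loc}$ stress is a locally Lipschitz slip line field in the interior of the plastic set.
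\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The mathematical subtext}

Let $e_1=(\cos\theta,\sin\theta)$, $e_2=e_1^\perp$ be a field of frames in the plane, and set
\[
\partial_i:=e_i\cdot\nabla,\qquad \kappa_1:=\Div e_1=\partial_2\theta,\qquad \kappa_2:=\Div e_2=-\partial_1\theta .
\]
A vector field $\p=v_1e_1+v_2e_2$ stretches neither family of integral curves exactly when
\begin{equation}\label{geir}
\partial_1v_1=-\kappa_2v_2,\qquad \partial_2v_2=-\kappa_1v_1 .
\end{equation}
We ask whether this linear hyperbolic system has nontrivial solutions with compact support. For a general frame it does, as the polar frame of an annulus shows. There is also an analytic difficulty. In our application $\theta$ is only in $H^1$, so that $\kappa_i\in L^2$. The theory of DiPerna and Lions \cite{DPL} then supplies a chain rule, but no Gronwall estimate.

The frames that arise in plasticity have one more property. There is a single-valued function $q$ such that
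\begin{equation}\label{hencky}
\partial_1(q-2\theta)=0,\qquad \partial_2(q+2\theta)=0 .
\end{equation}
Formally, \eqref{hencky} implies $\partial_i\kappa_i=-\kappa_i^2$. The sign of $\kappa_i$ is therefore constant along each integral curve of $e_i$, and can be used to orient that curve. With $y_i:=\kappa_iv_i$, we find
\begin{equation}\label{formal}
\Div\big(|v_1|\sgn(\kappa_1)\,e_1+|v_2|\sgn(\kappa_2)\,e_2\big)=|y_1|+|y_2|-y_2\sgn y_1-y_1\sgn y_2\ \ge 0 .
\end{equation}
This inequality will take the place of Gronwall's lemma. We shall justify it when \eqref{hencky} is only known almost everywhere on $\{\p\ne0\}$, a set on which we have no topological information.

\subsection{The specific context}

Let $\Om\subset\R^2$ be a bounded Lipschitz domain. We split the stress, a symmetric $2\times2$ matrix, as $\sigma=qI+\sigma_D$ with $\sigma_D$ trace free. In suitable units the Von Mises criterion is $|\sigma_D|\le\sqrt2$, and the isotropic elastic law is $A\sigma=\sigma_D+\gamma qI$ with $\gamma>0$. Formally, the Hencky problem reads
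\begin{equation}\label{model}
\begin{cases}
\Div\sigma=0,\quad |\sigma_D|\le\sqrt2,\quad Eu=A\sigma+p&\text{in }\Om,\\
p=(w-u)\odot\nu\,\HH^1&\text{on }\partial\Om,\\
p=\lambda\sigma_D,\quad\lambda\ge0,\quad \lambda(\sqrt2-|\sigma_D|)=0&\text{in }\overline\Om .
\end{cases}
\end{equation}
Here $u$ is the displacement, $Eu$ its symmetrized gradient, $p$ the plastic strain and $w$ the boundary datum. The second line allows the body to slip along its boundary. In the Prandtl--Reuss model the data depend on time and $\dot p$ replaces $p$ in the last line.

Solutions exist and the stress is unique \cite{Suq,T,DMDSM,FG}. The stress belongs to $H^1_{\rm loc}(\Om)$. For the Hencky problem this is due to Seregin \cite{S87} and to Bensoussan and Frehse \cite{BeF}. For evolutions with sufficiently regular data, see \cite{Dem,BGM}.

Much less is known about uniqueness of $u$ and $p$. Suquet \cite{Suq} gave an essentially one-dimensional counterexample. Francfort, Giacomini and Marigo \cite{FGM16,FGM17} decided the question for particular three-dimensional tests. Babadjian and Francfort \cite{BF1} then turned to the scalar (anti-plane) Hencky problem. Building on \cite{JOP,I}, they showed that the stress is locally Lipschitz in convex open subsets of the plastic set, described its characteristics, and gave an example of non-uniqueness with mixed boundary conditions. In \cite{BF2} they proved uniqueness for the scalar Dirichlet problem in $C^{1,1}$ domains, provided that the plastic set is convex. The matrix-valued case is left open in \cite[Remark 1.2]{BF1}, and uniqueness for evolutions is named in \cite{BF2} as the eventual goal.

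The link with the previous subsection is classical \cite{Hill}. Where $|\sigma_D|=\sqrt2$, we can write
\begin{equation}\label{N}
\sigma_D=N:=e_1\otimes e_2+e_2\otimes e_1 ,
\end{equation}
and the integral curves of $e_1$ and $e_2$ are called slip lines. Equilibrium then becomes Hencky's relations \eqref{hencky}. The difference $\p$ of two displacements, or of two velocities, has a strain parallel to $N$, and so it solves Geiringer's equations \eqref{geir}.

\subsection{The results}

Hencky displacements and Prandtl--Reuss velocities are both \emph{flows} in the sense of Definition \ref{def:flow} below. We introduce the closed set
\[
\Sigma(\sigma):=\{x\in\overline\Om:\ \sigma\notin H^1(\Om\cap B_R(x))\text{ for every }R>0\}.
\]
Under the hypotheses of the regularity theorems just quoted, $\Sigma(\sigma)\subset\partial\Om$.

\begin{theorem}[Uniqueness]\label{thm:uniq}
Let $u$ and $u'$ be two flows with the same stress $\sigma$, the same elastic strain and the same boundary datum. Assume that $u=u'$ a.e. on $\{|\sigma_D|<\sqrt2\}$. Then every connected component of the support of $u-u'$ meets $\Sigma(\sigma)$.

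In particular, $u=u'$ if $\sigma\in H^1(\Om)$. The same holds if $\sigma\in H^1_{\rm loc}(\Om)$ and $u=u'$ near $\partial\Om$.
\end{theorem}

This yields a criterion that involves the stress alone.

\medskip\noindent\textbf{Hypothesis (C).} \emph{There is an open, possibly empty, set $\Om_e\subset\Om$ such that:}
\begin{itemize}
\item[(a)] \emph{$\sigma$ is continuous with $|\sigma_D|<\sqrt2$ in $\Om_e$, and $|\sigma_D|=\sqrt2$ a.e. in $\Om\setminus\Om_e$;}
\item[(b)] \emph{each connected component of $\Om_e$ contains a set $\Om\cap B$ on which $\sup|\sigma_D|<\sqrt2$, where $B$ is a ball centered on $\partial\Om$;}
\item[(c)] \emph{$\Sigma(\sigma)$ does not meet the closure of $\Om\setminus\Om_e$.}
\end{itemize}

For the Hencky problem, a set $\Om_e$ satisfying (a) always exists by Seregin's partial regularity theorem \cite[Chapter 2]{FS}. Condition (b) says that no elastic region is cut off from the boundary. Condition (c) is automatic if $\sigma\in H^1_{\rm loc}(\Om)$ and the plastic set stays away from $\partial\Om$.

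\begin{corollary}\label{cor}
If the stress of the Hencky problem satisfies {\rm(C)}, then $u$ and $p$ are unique. If the stress of a Prandtl--Reuss evolution satisfies {\rm(C)} at almost every time, then $u(t)$ and $p(t)$ are determined by the initial state and the boundary datum.
\end{corollary}

Dirichlet conditions alone do not guarantee uniqueness, and the space $H^1(\Om)$ in Theorem \ref{thm:uniq} cannot be replaced by any $W^{1,m}(\Om)$ with $m<2$.

\begin{theorem}[Non-uniqueness]\label{thm:ex}
For every $\gamma>0$ there are a simply connected Lipschitz domain $\Om$ and a Lipschitz boundary datum for which the Hencky problem has a continuum of solutions. The stress satisfies $|\sigma_D|=\sqrt2$ everywhere. It is continuous on $\overline\Om$, locally Lipschitz in $\Om$, and belongs to $W^{1,m}(\Om)$ for every $m<2$.

On the same domain, infinitely many Prandtl--Reuss evolutions share this stress, their initial state, and a boundary datum that is Lipschitz in space and affine in time.
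\end{theorem}

The domain is a curvilinear square whose sides can be taken as nearly straight as we wish. Our last result is the matrix-valued counterpart of the rigidity theorem for the stress in \cite{BF1}.

\begin{theorem}[Rigidity of the stress]\label{thm:lip}
Let $O\subset\R^2$ be bounded and open. Let $\sigma\in H^1_{\rm loc}(O)$ satisfy $\Div\sigma=0$ and $|\sigma_D|=\sqrt2$ a.e. Then $\sigma$ is locally Lipschitz, and
\[
|\kappa_1(x)|,\ |\kappa_2(x)|\le\frac1{\dist(x,\partial O)}\quad\text{for a.e. }x\in O .
\]
Exactly one slip line of each family passes through each point, and \eqref{hencky} holds along every slip line.
\end{theorem}

\begin{remark}
We do not know whether condition (b) can be removed, that is, whether elastic islands surrounded by plastic material can move. The domain in Theorem \ref{thm:ex} is not convex, and uniqueness in convex domains without (c) remains open. All our arguments are two-dimensional.\hfill\P
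\end{remark}

\begin{remark}
For smooth fields, the equation $\partial_i\kappa_i=-\kappa_i^2$ and the resulting curvature bound go back to Hencky and Prandtl; see \cite{Hill}, and \cite{Gev} for the theory of such nets. Lemma \ref{lem:grad} is a variant of the commutator lemma of \cite{DPL}, in the spirit of the differentiation of Sobolev flows in \cite{LBL}. The last step in the proof of Theorem \ref{thm:uniq} uses Hopf's secant argument \cite{Hopf}. In our example the slip lines have the boundary as an envelope, as in Prandtl's solution for a block between rough plates \cite{Hill}. Slip line fields defined by linear operator equations appear in \cite{Col}.\hfill\P
\end{remark}

\section{Notation and preliminaries}

We identify $\R^2$ with $\mathbb C$, so that $a^\perp=ia=Ja$, where $J$ is the matrix of the rotation by $\pi/2$. Matrices carry the Frobenius product $\tau:\xi$ and its norm, and $a\odot b$ is the symmetrized tensor product. We set $\sgn0=0$. The space $BD(\Om)$ of fields with bounded deformation embeds in $L^2(\Om)$ \cite{T}.

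If $G\in L^2_{\rm loc}$, $\Div G\in L^1_{\rm loc}$ and $h\in H^1_{\rm loc}\cap L^\infty$, mollification of $h$ gives
\begin{equation}\label{prod}
\Div(hG)=h\Div G+G\cdot\nabla h .
\end{equation}
For a vector field $b\in H^1_{\rm loc}\cap L^\infty$ and $f\in L^2_{\rm loc}$, we define the distribution
\[
b\cdot\nabla f:=\Div(fb)-f\Div b .
\]
The commutator lemma \cite[Lemma II.1]{DPL} yields the following chain rule.

\begin{lemma}\label{lem:DL}
If $b\cdot\nabla f=g\in L^1_{\rm loc}$, then $b\cdot\nabla F(f)=F'(f)g$ for every $F\in C^1(\R)$ with bounded derivative.
\end{lemma}

By approximation, the lemma also holds for Lipschitz, piecewise $C^1$ functions $F$, with $F':=0$ at the corners.

We need to differentiate a transport equation that holds only on the measurable set $\{f\ne0\}$. The next lemma, proved in the Appendix, does this.

\begin{lemma}\label{lem:grad}
Let $b\in H^1_{\rm loc}\cap L^\infty$ and $R\in H^1_{\rm loc}$ on $\R^2$, and let $f\in L^\infty(\R^2)$ have compact support. Assume that
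\[
b\cdot\nabla f=g\in L^1(\R^2),\qquad f\,(b\cdot\nabla R)=0\ \text{ a.e.}
\]
Then, for every bounded $\Phi\in C^1(\R^2)$ with bounded gradient,
\[
b\cdot\nabla\big(f^2\Phi(\nabla R)\big)=2fg\,\Phi(\nabla R)-f^2\,\nabla\Phi(\nabla R)\cdot(\nabla b)^T\nabla R .
\]
\end{lemma}

\section{Hencky and Prandtl--Reuss plasticity}

We use the weak form of the flow rule from \cite{KT,DMDSM,FG}.

\begin{definition}\label{def:flow}
Let $\sigma,e\in L^2(\Om)$ be symmetric matrix fields with $\Div\sigma=0$ and $|\sigma_D|\le\sqrt2$, and let $w\in H^1(\Om;\R^2)$. A field $u\in BD(\Om)$ is a \emph{flow} with stress $\sigma$, elastic strain $e$ and boundary datum $w$ if the measure $p$ on $\overline\Om$ defined by
\[
p=Eu-e\ \text{ in }\Om,\qquad p=(w-u)\odot\nu\,\HH^1\ \text{ on }\partial\Om
\]
is trace free and satisfies, for all $\xi\in C^\infty_c(\R^2)$,
\begin{equation}\label{flowrule}
\sqrt2\int_{\overline\Om}\xi\,d|p|=\int_\Om\xi\,\sigma:(Ew-e)\,dx+\int_\Om\sigma:\big((w-u)\odot\nabla\xi\big)\,dx .
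\end{equation}
\end{definition}

The solutions of the Hencky problem are the flows with $e=A\sigma$. For a Prandtl--Reuss evolution, $u(t)-u(0)=\int_0^t\dot u$, and at almost every time $\dot u(t)$ is a flow with stress $\sigma(t)$, elastic strain $A\dot\sigma(t)$ and datum $\dot w(t)$. The stress is determined by $w$ and by the initial state \cite[Theorem 5.9]{DMDSM}.

For a smooth symmetric field $\tau$, integration by parts gives
\begin{equation}\label{ibp}
\int_{\overline\Om}\xi\,\tau_D:dp=\int_\Om\Big[\xi\,\tau:(Ew-e)+\tau:\big((w-u)\odot\nabla\xi\big)+\xi\,(w-u)\cdot\Div\tau\Big]dx .
\end{equation}
Thus \eqref{flowrule} is the weak form of $\sqrt2|p|=\sigma_D:p$. We recall that the right-hand side of \eqref{flowrule} is bounded by $\|\sigma_D\|_{L^\infty(\Om\cap B)}\int|\xi|\,d|p|$ when $\xi$ is supported in an open ball $B$; see \cite[Section 6]{FG}. In particular,
\begin{equation}\label{elastic}
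\|\sigma_D\|_{L^\infty(\Om\cap B)}<\sqrt2\quad\Longrightarrow\quad|p|(B)=0 .
\end{equation}

Let $u,u'$ be two flows with the same $\sigma,e,w$, and extend $u-u'$ by zero outside $\Om$. Then
\begin{equation}\label{diff}
E(u-u')=p-p'\quad\text{in }\R^2 .
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor}, given Theorem \ref{thm:uniq}]
By \eqref{elastic} and \eqref{diff}, $u-u'$ is a rigid motion on each component of $\Om_e$. It is also a rigid motion on the ball $B$ of condition (b), and it vanishes on $B\setminus\overline\Om$. Hence $u=u'$ in $\Om_e$. The support of $u-u'$ then misses $\Sigma(\sigma)$ by (c), and it is empty by Theorem \ref{thm:uniq}. For evolutions, apply this to the velocities and integrate in time.
\end{proof}

The rest of the proof of Theorem \ref{thm:uniq} rests on the following statement. We write $M:=J^T\sigma_D$. This matrix is symmetric and trace free, and $M:\sigma_D=0$.

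\begin{proposition}\label{prop:core}
Let $\sigma\in H^1(\R^2)$ with $\sigma_D\in L^\infty$, and let $\p\in L^2(\R^2;\R^2)$ have compact support. Assume that $|\sigma_D|=\sqrt2$ and $\Div\sigma=0$ a.e. on $Z:=\{\p\ne0\}$, and that
\begin{equation}\label{mech}
\Div\p=0,\qquad \Div(M\p)=\p\cdot\Div M\qquad\text{in }\mathcal D'(\R^2).
\end{equation}
Then $\p=0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:uniq}, given Proposition \ref{prop:core}]
Let $K$ be the support of $u-u'$, and suppose that a component of $K$ misses $\Sigma(\sigma)$. Since $K$ is compact, this component lies in a subset $K'$ that is open and closed in $K$ and still misses $\Sigma(\sigma)$. Choose $\xi,\eta\in C_c^\infty(\R^2;[0,1])$, both vanishing near $(K\setminus K')\cup\Sigma(\sigma)$, with $\xi=1$ near $K'$ and $\eta=1$ near the support of $\xi$. Set $\p:=\xi(u-u')$. Then $\p\ne0$, and $E\p=\xi(p-p')$ by \eqref{diff}. Taking the trace gives $\Div\p=0$.

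The field $\eta\sigma$ belongs to $H^1(\Om)$. Extend it to $\tilde\sigma\in H^1(\R^2)$. After projecting the deviatoric part on a ball, we may assume $|\tilde\sigma_D|\le\sqrt2$. Let $\sigma^n$ be mollifications of $\tilde\sigma$. Apply \eqref{ibp} with $\tau=\sigma^n$, and compare with \eqref{flowrule}. As $\xi\Div\sigma^n\to0$ in $L^2(\Om)$ and $u\in L^2(\Om)$, we obtain
\[
\int\xi\,\Big|\sigma^n_D-\sqrt2\,\frac{dp}{d|p|}\Big|^2d|p|\le2\sqrt2\int\xi\,\Big(\sqrt2-\sigma^n_D:\frac{dp}{d|p|}\Big)\,d|p|\longrightarrow0 .
\]
The same holds for $p'$. Since $J^T\tau:\tau=0$ for every matrix $\tau$, the measures $M^n:E\p$, where $M^n:=J^T\sigma_D^n$, tend to zero in total variation. We can therefore pass to the limit in
\[
\Div(M^n\p)=M^n:E\p+\p\cdot\Div M^n .
\]
This proves \eqref{mech} for $\tilde\sigma$. Almost every point of $Z$ lies in the open subset of $\Om$ where $\eta=1$, and $|\sigma_D|=\sqrt2$ a.e. on $Z$ by assumption. Proposition \ref{prop:core} gives $\p=0$, a contradiction.
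\end{proof}

\section{Rigidity properties of the solutions}

We first record the pointwise relations. Let $\sigma\in H^1_{\rm loc}$ and set
\[
S:=\sigma_{12}+\tfrac i2(\sigma_{22}-\sigma_{11}).
\]
Then $|\sigma_D|=\sqrt2|S|$, and \eqref{N} means that $S=e^{2i\theta}$. The gradient of $|S|$ vanishes a.e. on $\{|S|=1\}$. Therefore, a.e. on that set,
\begin{equation}\label{pointwise}
\begin{gathered}
M=e_1\otimes e_1-e_2\otimes e_2,\qquad \tfrac12\Div M=\kappa_1e_1-\kappa_2e_2,\\
\Div\sigma_D=2\kappa_2e_1+2\kappa_1e_2 .
\end{gathered}
\end{equation}
Define $r:=q-2\theta$ and $s:=q+2\theta$. Where in addition $\Div\sigma=0$, we obtain
\begin{equation}\label{riemann}
\nabla r=-4\kappa_1e_2,\qquad\nabla s=-4\kappa_2e_1 .
\end{equation}

\subsection{Lipschitz regularity of the stress}

\begin{proof}[Proof of Theorem \ref{thm:lip}]
Let $\overline B_d(x_0)\subset O$. On a slightly larger ball, $S=e^{2i\theta}$ with $\theta\in H^1$, by \cite{BZ}. By \eqref{riemann}, the field $4\kappa_1e_1=\nabla^\perp r$ is divergence free. In other words, $\partial_1\kappa_1=-\kappa_1^2$.

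Let $\xi(x):=(d-|x-x_0|)_+$ and $f:=\pm\kappa_1\xi$. Then $\partial_1f=-\kappa_1f\pm\kappa_1\partial_1\xi$. For $m>1$, Lemma \ref{lem:DL} gives
\[
\Div\big((f-m)_+e_1\big)=\mathbf 1_{\{f>m\}}\,\kappa_1\,(\pm\partial_1\xi-m).
\]
The left-hand side has integral zero. On $\{f>m\}$, the right-hand side is nonzero and of one sign. So that set is negligible, and $|\kappa_1|\le1/\xi$ a.e. in $B_d(x_0)$. The same argument, with $s$ in place of $r$, bounds $\kappa_2$. Letting $x_0$ and $d$ range over countable dense sets gives the stated estimate.

Hence $\theta$ and $q$ are locally Lipschitz, and the fields $e_i$ have locally bi-Lipschitz flows. By \eqref{riemann}, $r$ is constant along almost every integral curve of $e_1$, and so along all of them by continuity. The same holds for $s$ and $e_2$.
\end{proof}

\subsection{Rigidity of the displacement}

We now prove Proposition \ref{prop:core}, whose hypotheses are in force throughout this subsection. On $Z$ we write $\p=v_1e_1+v_2e_2$. Both $v_i$ and $\kappa_i$ are square integrable there.

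The angle $\theta$ is defined only on $Z$, and only modulo $\pi$. Adding $\pi$ to $\theta$ changes the signs of $e_i$, $v_i$ and $\kappa_i$. All the divergence identities below are invariant under this change, and their terms are extended by zero outside $Z$.

We prove these identities in charts. Cover the unit circle by finitely many short arcs. For each arc, choose $\Theta,\chi,\tilde\chi\in C^\infty_c(\R^2)$ such that:
\begin{itemize}
\item $e^{2i\Theta(S)}=S$ on the arc;
\item the support of $\tilde\chi$ meets the circle only within the arc, and $\tilde\chi=1$ near the support of $\chi$;
\item the functions $\chi$ of all the arcs add up to $1$ near the circle.
\end{itemize}
In a chart we put $\theta:=\Theta(S)$, and we write $\chi,\tilde\chi$ for $\chi(S),\tilde\chi(S)$. Then $e_i$, $r$ and $s$ belong to $H^1_{\rm loc}(\R^2)$, and \eqref{pointwise}, \eqref{riemann} hold a.e. on $Z\cap\{\tilde\chi\ne0\}$. To prove an invariant identity $\Div G=h$, it suffices to prove
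\begin{equation}\label{chart}
\Div(\chi G)=\chi h+G\cdot\nabla\chi
\end{equation}
in each chart and to sum over the charts.

By \eqref{pointwise}, $\frac12(I+M)\p=v_1e_1$ and $\frac12(I-M)\p=v_2e_2$. So \eqref{mech} reads
\[
\Div(v_ie_i)=\kappa_iv_i-\kappa_jv_j,\qquad\{i,j\}=\{1,2\}.
\]
By \eqref{prod}, in each chart,
\begin{equation}\label{local}
\partial_i(\tilde\chi v_i)=-\tilde\chi\,\kappa_jv_j+v_i\,\partial_i\tilde\chi\ \in L^1(\R^2).
\end{equation}
The last term vanishes where $\chi\ne0$.

The next lemma is the weak form of the equation $\partial_i\kappa_i=-\kappa_i^2$ on $\{v_i\neq0\}$.

\begin{lemma}\label{lem:entropy}
Let $F(t)=|t|$ or $F(t)=\arctan|t|$, with $F'(0):=0$. Let $B(\kappa)=c_1\tanh(c_2\kappa)$ with $c_1,c_2>0$. Then, for $\{i,j\}=\{1,2\}$,
\begin{equation}\label{entropy}
\Div\big(F(v_i)B(\kappa_i)e_i\big)=-B(\kappa_i)F'(v_i)\,\kappa_jv_j+F(v_i)\,\kappa_i\big(B(\kappa_i)-\kappa_iB'(\kappa_i)\big).
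\end{equation}
\end{lemma}

\begin{proof}
We take $i=1$. The case $i=2$ is the same, with $s$ in place of $r$.

Suppose first that $F=F_0^2$, where $F_0\in C^1(\R)$ is even and bounded, has a bounded derivative, and vanishes at $0$. Work in a chart and set $f:=F_0(\tilde\chi v_1)$. By \eqref{local} and Lemma \ref{lem:DL},
\[
\partial_1f=F_0'(\tilde\chi v_1)\,\partial_1(\tilde\chi v_1)\in L^1(\R^2).
\]
Let $R:=-r/4$. Almost everywhere on $\{f\ne0\}$, \eqref{riemann} gives $\nabla R=\kappa_1e_2$. Hence, on that set,
\[
\partial_1R=0,\qquad(\nabla e_1)^T\nabla R=\kappa_1\nabla\theta .
\]
Apply Lemma \ref{lem:grad}, with $b=e_1$, to both components of the smooth map $\Phi(\zeta):=B(|\zeta|)\,\zeta/|\zeta|$. Then take the scalar product with $e_2$, using \eqref{prod}. We have
\[
\Phi(\kappa e_2)=B(\kappa)e_2,\qquad e_2\cdot\big(D\Phi(\kappa e_2)\,\zeta\big)=B'(\kappa)\,e_2\cdot\zeta,\qquad e_2\cdot\partial_1e_2=0 .
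\]
Since $e_2\cdot\nabla\theta=\kappa_1$, the result is
\[
\partial_1\big(f^2B(\kappa_1)\big)=2f\,(\partial_1f)\,B(\kappa_1)-f^2\kappa_1^2B'(\kappa_1).
\]
Add $f^2B(\kappa_1)\Div e_1$ to both sides, multiply by $\chi$, and use \eqref{prod} and \eqref{local}. This gives \eqref{chart} for the identity \eqref{entropy}.

Each function $F$ in the statement is the pointwise limit of such squares $F_n$, with $F_n'\to F'$ pointwise and $\sup_n\|F_n'\|_\infty<\infty$. Both $B(\kappa)$ and $\kappa B'(\kappa)$ are bounded. Hence the right-hand sides are dominated by $C(|\kappa_1v_1|+|\kappa_2v_2|)\in L^1$, and we can pass to the limit.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:core}]
Set $y_i:=\kappa_iv_i\in L^1(\R^2)$. Since $\p$ has compact support, the right-hand side of \eqref{entropy} has integral zero.

\medskip\noindent\textsf{Step 1.} \emph{The functions $y_1$ and $y_2$ have the same sign a.e.}

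Take $F(t)=|t|$ and $B(\kappa)=\tanh(n\kappa)$. As $n\to\infty$, $B(\kappa)\to\sgn\kappa$ and $\kappa B'(\kappa)\to0$, boundedly. We obtain $\int(|y_i|-y_j\sgn y_i)\,dx=0$. Adding the two identities gives the integrated form of \eqref{formal}:
\[
\int\Big[\big(|y_1|-y_1\sgn y_2\big)+\big(|y_2|-y_2\sgn y_1\big)\Big]dx=0 .
\]
Both brackets are nonnegative, so both vanish a.e. This means that $\sgn y_1=\sgn y_2$ a.e.

\medskip\noindent\textsf{Step 2.} \emph{We have $y_1=y_2=0$ a.e.}

Take $i=1$, $F(t)=\arctan|t|$ and $B_n(\kappa)=n\tanh(\kappa/n)$. The sign of $B_n(\kappa_1)F'(v_1)$ is that of $y_1$. By Step 1,
\[
\int|B_n(\kappa_1)|\,|F'(v_1)|\,|y_2|\,dx=\int F(v_1)\,\kappa_1\big(B_n(\kappa_1)-\kappa_1B_n'(\kappa_1)\big)\,dx .
\]
The integrand on the right tends to $0$ and is bounded by $\pi\kappa_1^2\mathbf 1_Z\in L^1$. By dominated convergence and Fatou's lemma,
\[
|\kappa_1|\,|F'(v_1)|\,|y_2|=0\quad\text{a.e.}
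\]
By Step 1, none of the three factors vanishes where $y_1\ne0$. Hence $y_1=0$ a.e., and then $y_2=0$ a.e.

\medskip\noindent\textsf{Step 3.} \emph{Construction of a divergence free field.}

On $\{v_1\ne0\}$, let $n:=\sgn(v_1)e_1$. This unit complex number does not depend on the choice of $\theta$. Fix a unit complex number $c$. Let $\varrho\ge0$ be a smooth function on the unit circle, with $\varrho(c)>0$, that is supported in $\{\zeta:\ \zeta\cdot c>1/2\}$. Define
\[
G:=\min(|v_1|,1)\;\varrho\big(ne^{-iq/2}\big)\;n .
\]
In a chart, with $F^\pm(t):=\min(\max(\pm t,0),1)$,
\[
\chi G=\chi\Big[F^+(\tilde\chi v_1)\,\varrho\big(e^{-ir/2}\big)-F^-(\tilde\chi v_1)\,\varrho\big(-e^{-ir/2}\big)\Big]e_1 .
\]
By Step 2, \eqref{local} and Lemma \ref{lem:DL}, the functions $\partial_1F^\pm(\tilde\chi v_1)$ vanish where $\chi\neq0$. Moreover $\partial_1r=0$ and $\Div e_1=0$ a.e. on $\{\tilde\chi v_1\ne0\}$. So \eqref{prod} gives $\Div(\chi G)=G\cdot\nabla\chi$, and therefore $\Div G=0$.

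Thus $G=\nabla^\perp\psi$ for a Lipschitz function $\psi$ with compact support. By the choice of $\varrho$,
\begin{equation}\label{cone}
G\cdot\big(c\,e^{iq/2}\big)\ge\tfrac12|G|\quad\text{a.e.}
\end{equation}

\medskip\noindent\textsf{Step 4.} \emph{The field $G$ vanishes.}

Suppose not. Choose smooth functions $q_k\to q$ with $\sum_k\|q_{k+1}-q_k\|_{H^1}<\infty$. By the coarea formula, there is a level $m\ne0$ such that $\{\psi>m\}$ has finite, positive perimeter and its reduced boundary $\Gamma$ has the following properties:
\begin{itemize}
\item $\HH^1$-a.e. on $\Gamma$, we have $G\ne0$, the inner normal is $\nabla\psi/|\nabla\psi|$, \eqref{cone} holds, and $q_k\to q$;
\item $\sum_k\int_\Gamma\big(|q_{k+1}-q_k|+|\nabla q_{k+1}-\nabla q_k|\big)\,d\HH^1<\infty$.
\end{itemize}
The oriented boundary of a planar set of finite perimeter is a countable sum, without cancellation, of oriented rectifiable Jordan curves; see \cite[4.2.25]{Fed} or \cite{ACMM}. Let $\mathbf c:\R/\ell\mathbb Z\to\R^2$ be one of these curves, parametrized by arc length so that $\mathbf c'=G(\mathbf c)/|G(\mathbf c)|$ a.e.

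The functions $q_k\circ\mathbf c$ converge in $W^{1,1}$. Hence $q\circ\mathbf c$ agrees a.e. with a continuous periodic function $\hat q$. The loop $\mathbf e(t):=c\,e^{i\hat q(t)/2}$ has degree zero, and $\mathbf c'\cdot\mathbf e\ge1/2$ a.e. by \eqref{cone}.

For $0<h<\ell$, consider the secant loop
\[
t\longmapsto\frac{\mathbf c(t+h)-\mathbf c(t)}{|\mathbf c(t+h)-\mathbf c(t)|}.
\]
It is well defined because $\mathbf c$ is injective, and its degree does not depend on $h$. For small $h$, it has a positive scalar product with $\mathbf e(t)$, so its degree is zero. For $h=\ell/2$, it changes sign under $t\mapsto t+\ell/2$, so its degree is odd. This contradiction shows that $G=0$.

Since $c$ is arbitrary, $v_1=0$ a.e. The same argument gives $v_2=0$, with $n=\sgn(v_2)e_2$, with $s$ in place of $r$, and with $-q$ in place of $q$.
\end{proof}

\section{A fully plastic body with many solutions}

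In this section we prove Theorem \ref{thm:ex}. Step 2 above used the square integrability of $\kappa_i$. We shall build a field in which the slip lines focus on the boundary, so that this integrability fails logarithmically. The construction is carried out in characteristic coordinates $\zeta=\alpha+i\beta$. Subscripts $\alpha$ and $\beta$ denote partial derivatives.

\subsection{Two eigenvalue problems}

Fix $\mu\in(1,1.03]$. For $L>0$, let
\[
T:=\{\alpha\ge0,\ \beta\ge0,\ \alpha+\mu\beta\le\mu L\},
\]
and let $H$ be the hypotenuse of this triangle. It joins $(\mu L,0)$ to $(0,L)$. Given $g,h\in C([0,L])$, consider in $T$ the problems
\begin{align}
U_\beta&=-W,&W_\alpha&=U,&U&=0\text{ on }H,&W(0,\cdot)&=g,\label{I}\\
a_\alpha&=-b,&b_\beta&=a,&a&=0\text{ on }H,&b(\cdot,0)&=h\mathbf 1_{[0,L]}.\label{II}
\end{align}
In integral form they read
\begin{align*}
U&=\int_\beta^{L-\alpha/\mu}W(\alpha,t)\,dt,&W&=g(\beta)+\int_0^\alpha U(t,\beta)\,dt,\\
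a&=\int_\alpha^{\mu(L-\beta)}b(t,\beta)\,dt,&b&=(h\mathbf 1_{[0,L]})(\alpha)+\int_0^\beta a(\alpha,t)\,dt .
\end{align*}
These are Volterra systems with nonnegative kernels. Each has a unique bounded solution, which is nonnegative if the datum is. The functions $U$ and $a$ are Lipschitz, with constants controlled by $\|g\|_\infty$ and $\|h\|_\infty$. Hence
\[
\mathcal Kg:=U(\cdot,0)|_{[0,L]},\qquad\mathcal K'h:=a(0,\cdot)
\]
define compact positive operators on $C([0,L])$.

\begin{lemma}\label{lem:eig}
There is $L\in(1/2,\pi/2]$ for which $\mathcal Kg=g$ and $\mathcal K'h=h$ have solutions such that $g>0$ on $[0,L]$, $h>0$ on $[0,L)$ and $h(L)=0$.
\end{lemma}

\begin{proof}
For $g,h\ge0$ we have
\begin{equation}\label{lower}
\mathcal Kg(t)\ge\int_0^{L-t/\mu}g,\qquad\mathcal K'h(t)\ge\int_0^{L-t}h .
\end{equation}
Testing with $\cos(\pi t/2L)$ shows that both spectral radii are at least $2L/\pi$. On the other hand, $\|U\|_\infty\le L(\|g\|_\infty+\mu L\|U\|_\infty)$, so $\|\mathcal K\|<1$ when $L=1/2$. After rescaling to $[0,1]$, the operator $\mathcal K$ is norm continuous in $L$, and the spectral radius is continuous on compact operators. Therefore the spectral radius of $\mathcal K$ equals $1$ for some $L\in(1/2,\pi/2]$.

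By the Krein--Rutman theorem \cite[Theorem 19.2]{Dei}, a compact positive operator on $C([0,L])$ with positive spectral radius has a nonzero nonnegative eigenfunction for that radius. We obtain $\mathcal Kg=g$, and $\mathcal K'h=\Lambda h$ with $\Lambda>0$. By \eqref{lower}, $g(0)>0$ and $h(0)>0$. A second use of \eqref{lower} gives the stated positivity. Also $\Lambda h(L)=a(0,L)=0$.

Finally, $(aW)_\alpha=(bU)_\beta$ in $T$. Integrating over $T$ gives $\int_0^Lg\,\mathcal K'h=\int_0^Lh\,\mathcal Kg$. Hence $\Lambda=1$.
\end{proof}

From now on $L$, $U$, $W$, $a$ and $b$ are those of Lemma \ref{lem:eig}, and $C$ denotes positive constants. The following facts are read off from the integral equations.
\begin{itemize}
\item All four functions are Lipschitz on $T$, and for $0\le t\le L$,
\begin{equation}\label{match}
W(0,t)=U(t,0),\qquad a(0,t)=b(t,0).
\end{equation}
\item We have $1/C\le W\le C$ and $\dist(\cdot,H)/C\le U\le C\dist(\cdot,H)$.
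\item We have $a\ge0$, and $b\ge h(\alpha)>0$ for $\alpha<L$.
\item For $\alpha\ge L$ we have $a=b=0$, since there they solve a Volterra system with zero data.
\end{itemize}

\subsection{The domain and the stress}

Let $D:=T\cup iT\cup(-T)\cup(-iT)$, a closed polygon. On $D$, set
\[
\theta:=|\alpha|+|\beta|,\qquad q:=2(|\alpha|-|\beta|),\qquad e_1:=e^{i\theta},\qquad e_2:=ie^{i\theta}.
\]
By \eqref{I}, the equations
\[
z_\alpha=Ue_1,\qquad z_\beta=We_2,\qquad z(0)=0
\]
are compatible in $T$. By \eqref{match}, $z(0,t)=iz(t,0)$ for $0\le t\le L$. So $z$ extends to a Lipschitz map on $D$ with $z(i\zeta)=iz(\zeta)$.

In each of the four triangles, $z_\alpha$ and $z_\beta$ are positive multiples of $e_1$ and $e_2$. The factors are locally bounded below in the interior of $D$. Near an interior point $\zeta_0$, the map $e^{-i\theta(\zeta_0)}z$ is therefore strongly monotone. Hence $z$ is locally bi-Lipschitz and orientation preserving in the interior of $D$.

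The boundary of $D$ consists of four rotated copies of one path. That path follows $H$ from $(\mu L,0)$ to $(0,L)$, and then the segment $H':=\{0\}\times[L,\mu L]\subset iT$. Along it,
\[
dz=We_2\,d\beta\ \text{ on }H,\qquad dz=U(\beta,0)\,e_2\,d\beta\ \text{ on }H'.
\]
Its image $\Gamma_0$ is thus a $C^1$ arc with unit tangent $e_2$, which joins $z_0:=z(\mu L,0)$ to $iz_0$. On this arc $\theta$ stays in $[L,\mu L]$, an interval of length less than $1/20$. So $\Gamma_0$ is a graph over its chord, with slope less than $\tan(1/20)$. The four arcs $i^k\Gamma_0$ consequently form a positively oriented Jordan curve, and they meet at right angles. Let $\Om$ be the Lipschitz domain that they enclose. The outer normal on $\Gamma_0$ is $e_1$.

For a point off $\partial\Om$, the number of preimages under $z$ equals the winding number of $\partial\Om$. Also, $z$ is open in the interior of $D$, so no interior point is sent to $\partial\Om$. Therefore $z$ is a homeomorphism of $D$ onto $\overline\Om$. We use it to regard functions on $D$ as functions on $\overline\Om$.

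Define $\sigma:=qI+N$, with $N$ as in \eqref{N}. This field is continuous on $\overline\Om$ and locally Lipschitz in $\Om$. The function $q-2\theta$ depends only on $\beta$, and $q+2\theta$ only on $\alpha$. So \eqref{hencky} holds and $\Div\sigma=0$. In $T$ we have $|\nabla\sigma|\le C/U$ and $dx=UW\,d\alpha\,d\beta$. Thus $\sigma\in W^{1,m}(\Om)$ for all $m<2$.

We shall use two elementary observations. First, let $v$ be Lipschitz on $T$, with $v_\alpha=\mathcal Be_2$ and $v_\beta=\mathcal Ae_1$. Then, as a function of $x$, it belongs to $W^{1,1}$ and
\begin{equation}\label{strain}
Ev=\frac12\Big(\frac{\mathcal A}W+\frac{\mathcal B}U\Big)N .
\end{equation}
Second, $N(ix)=N(x)$ and $JNJ^T=-N$. Extending $v$ to $D$ by $v(i\zeta)=-iv(\zeta)$ therefore preserves the coefficient of $N$ in the strain. Extending it by $v(i\zeta)=iv(\zeta)$ changes the sign of that coefficient from one triangle to the next. In both cases the extension is bounded and belongs to $BV(\Om)$. It may jump across the four rotated copies of the slip line
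\[
\Gamma_1:=z\big(\{0\}\times(0,L)\big),
\]
whose normal is $e_1$.

\subsection{The difference of two solutions}

Define
\[
\p:=-ae_1+be_2\ \text{ in }T,\qquad\p(i\zeta)=i\p(\zeta).
\]
By \eqref{II}, in $T$ we have $\p_\alpha=(b_\alpha-a)e_2$ and $\p_\beta=-(a_\beta+b)e_1$. So \eqref{strain} gives
\begin{equation}\label{lambdatilde}
E\p=\tilde\lambda N,\qquad|\tilde\lambda|\le\frac CU\,\mathbf 1_{\{\alpha\le L\}}\qquad\text{in }T .
\end{equation}
By \eqref{match}, the jump of $\p$ across $\Gamma_1$ is
\[
\p(0,t)-i\p(t,0)=\big(b(0,t)+a(t,0)\big)e_2 ,
\]
which is tangential and bounded. On $\Gamma_0$, the trace of $\p$ is $be_2$ along $z(H)$ and $0$ along $z(H')$. Clearly $\p\ne0$.

\subsection{A flow that dominates $\p$}

Let $f:=10\cdot\mathbf 1_{[0,1/20]}$. Let $(a^0,b^0)$ be the bounded solution in $T$ of the Goursat problem
\[
a^0_\alpha=-b^0,\qquad b^0_\beta=a^0,\qquad a^0(0,\cdot)=f,\qquad b^0(\cdot,0)=(f+1)\mathbf 1_{[0,L]} .
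\]
Consider the strip $T_0:=T\cap\{\beta\le1/20\}$. Since $\mu L<1.7$ and $\int b^0(\alpha,0)\,d\alpha<2.1$, we have on $T_0$
\[
|a^0-10|\le2.1+\frac{1.7}{20}\sup_{T_0}|a^0| .
\]
This gives $\sup_{T_0}|a^0|<14$, and then
\begin{equation}\label{strip}
a^0\ge6,\qquad b^0\ge\mathbf 1_{\{\alpha\le L\}}\qquad\text{in }T_0 .
\end{equation}
In $T\setminus T_0$ we have $\alpha\le\mu(L-1/20)<L$, because $(\mu-1)L<1/20$. So $b\ge1/C$ there.

For constants $K,K'>0$, put
\[
(\mathcal A,\mathcal B):=K(a^0,b^0)+K'(a,b),\qquad\lambda:=\frac12\Big(\frac{\mathcal A}W+\frac{\mathcal B}U\Big).
\]
By \eqref{lambdatilde} and \eqref{strip}, we can choose $K$ so large that $\lambda\ge1+|\tilde\lambda|$ in $T_0$, whatever the value of $K'$. We also take $K$ larger than the size of the jump of $\p$. In $T\setminus T_0$, the contribution of $(a,b)$ to $\lambda$ is at least $K'/(CU)$, while that of $(a^0,b^0)$ is bounded by $CK/U$. Choosing $K'$ large, we get
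\begin{equation}\label{dominate}
\lambda\ge1+|\tilde\lambda|\quad\text{a.e. in }T .
\end{equation}

Since $\mathcal A_\alpha=-\mathcal B$ and $\mathcal B_\beta=\mathcal A$, the equations $v_\alpha=\mathcal Be_2$ and $v_\beta=\mathcal Ae_1$ are compatible in $T$. Let $v$ be the Lipschitz solution with $(1+i)v(0)=Ki$, extended by $v(i\zeta)=-iv(\zeta)$. Its jump across $\Gamma_1$ is $v(0,t)+iv(t,0)$. This equals $Ki$ at $t=0$, and its derivative is
\[
\big(\mathcal A(0,t)-\mathcal B(t,0)\big)e^{it}=-Ke^{it}.
\]
Hence the jump equals $Ke_2$. It contributes $\frac K2N\,\HH^1$ to $Ev$ on $\Gamma_1$, and by symmetry on the other three copies.

Together with \eqref{dominate}, this shows that for $|\varepsilon|\le1$,
\begin{equation}\label{interior}
E(v+\varepsilon\p)=\lambda_\varepsilon N\ \text{ in }\Om,\quad\text{for a measure }\lambda_\varepsilon\ge\mathcal L^2 .
\end{equation}

\subsection{The boundary datum}

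On $z(H)$, the arc length is comparable to $\beta$, so the trace of $v$ is Lipschitz. On $z(H')$ the trace is constant, because $\mathcal B(\alpha,0)=0$ for $\alpha>L$. At the common point of the two arcs, the first trace exceeds the second by $Ke_2$.

Define $j\ge0$ on $\Gamma_0$ as follows. On $z(H)$, let $j:=b$. On $z(H')$, let $j$ decrease from $b(0,L)+K$ to $0$ as an affine function of arc length. Set
\[
w:=v+je_2\ \text{ on }\Gamma_0,\qquad w(ix)=-iw(x).
\]
The jumps of $v$ and of $je_2$ cancel, and $j$ vanishes at both ends of $\Gamma_0$. Therefore $w$ is continuous on $\partial\Om$.

It is also Lipschitz. The only point to check is the corner at the end of $z(H')$. At distance $d$ from that corner, the derivative of $e_2$ with respect to arc length is $O(d^{-1/2})$, while $j=O(d)$. We extend $w$ to a Lipschitz map on $\R^2$.

On $\Gamma_0$, the trace of $\p$ is a multiple of $e_2$ of size at most $j$. By symmetry, for $|\varepsilon|\le1$,
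\begin{equation}\label{boundary}
(w-v-\varepsilon\p)\odot\nu\ \text{ is a nonnegative multiple of }N\text{ on }\partial\Om .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
Since $\Om$ is simply connected and $\Div\sigma=0$, there is an Airy function $\mathcal F$ with $D^2\mathcal F=qI-N$. Its gradient is Lipschitz on $\overline\Om$. Set
\[
u_\varepsilon:=(1+\gamma)(v+\varepsilon\p)+\gamma\nabla\mathcal F,\qquad w_0:=(1+\gamma)w+\gamma\nabla\mathcal F .
\]
By \eqref{interior},
\[
Eu_\varepsilon-A\sigma=(1+\gamma)(\lambda_\varepsilon-\mathcal L^2)N\quad\text{in }\Om .
\]
Together with \eqref{boundary}, this shows that the plastic strain of $u_\varepsilon$, for the datum $w_0$, is a nonnegative measure times $\sigma_D$ on $\overline\Om$.

The field $\sigma$ can be approximated by smooth fields, both uniformly and in $W^{1,1}(\Om)$, and $u_\varepsilon$ is bounded. So \eqref{ibp} holds with $\tau=\sigma$, and \eqref{flowrule} follows. Hence every $u_\varepsilon$ with $|\varepsilon|\le1$ solves the Hencky problem with datum $w_0$.

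In the same way, $v+\varepsilon\p$ is a flow with stress $\sigma$, zero elastic strain and datum $w$. Let $k$ be any $1$-Lipschitz function of time with $k(0)=0$. Then
\[
u(t):=u_0+tv+k(t)\p,\qquad\sigma(t):=\sigma
\]
is a Prandtl--Reuss evolution with boundary datum $w_0+tw$, and its initial state does not depend on $k$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:grad}}

After multiplying $b$ and $R$ by a cutoff function equal to $1$ near the support of $f$, we may assume that they belong to $H^1(\R^2)$.

Suppose first that $\Phi(\zeta)=\int e^{i\zeta\cdot y}k(y)\,dy$ with $k$ in the Schwartz class. Let $k_\delta(y):=\delta^{-2}k(y/\delta)$. Since $f\,(b\cdot\nabla R)=0$, the product rule \eqref{prod} gives
\[
b\cdot\nabla\big(fe^{\pm iR/\delta}\big)=ge^{\pm iR/\delta}.
\]
Define
\[
F_\delta(x):=f(x)e^{-iR(x)/\delta}\int f(x')e^{iR(x')/\delta}\,k_\delta(x'-x)\,dx' .
\]
The integral is a smooth function of $x$. To differentiate it along $b(x)$, write $b(x)=b(x')-(b(x')-b(x))$ and use the equation for $fe^{iR/\delta}$ in the variable $x'$. Set $x'=x+\delta y$ and $E_\delta:=\exp\big(i(R(x')-R(x))/\delta\big)$. We find
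\begin{align*}
b\cdot\nabla F_\delta(x)={}&\int E_\delta\,\big[g(x)f(x')+f(x)g(x')\big]\,k(y)\,dy\\
&+f(x)\int E_\delta\,f(x')\Big[\frac{b(x')-b(x)}\delta\cdot\nabla k(y)+k(y)\Div b(x')\Big]dy .
\end{align*}

Fix $y$ and let $\delta\to0$. As functions of $x$:
\begin{itemize}
\item $E_\delta\to e^{i\nabla R\cdot y}$ and $f(x')\to f(x)$, boundedly and in measure;
\item $g(x')\to g(x)$ in $L^1$, and $\Div b(x')\to\Div b(x)$ in $L^2$;
\item $(b(x')-b(x))/\delta\to\nabla b(x)\,y$ in $L^2$, with norm at most $|y|\,\|\nabla b\|_{L^2}$.
\end{itemize}
The rapid decay of $k$ allows us to integrate these limits in $y$. Therefore $F_\delta\to f^2\Phi(\nabla R)$ in $L^1$. The first integral above tends in $L^1$ to $2fg\,\Phi(\nabla R)$. The second term tends in $L^1$ to
\begin{align*}
f^2\int e^{i\nabla R\cdot y}\,\Div_y\big(k(y)\,\nabla b\,y\big)\,dy
&=-f^2\int i\,(\nabla R\cdot\nabla b\,y)\,e^{i\nabla R\cdot y}\,k(y)\,dy\\
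&=-f^2\,\nabla\Phi(\nabla R)\cdot(\nabla b)^T\nabla R .
\end{align*}
This proves the lemma for $\Phi$ in the Schwartz class.

A general $\Phi$ is the pointwise limit of Schwartz functions whose gradients also converge pointwise, with uniform bounds on both. Since $|\nabla b||\nabla R|\in L^1$, dominated convergence completes the proof.\qed

\end{document}
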